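\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nt}{\mathcal{N}_{tot}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf The typical number of Nash equilibria\\ in large random two-player games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of Nash equilibria of an $N\times N$ two-player game with independent Gaussian payoffs. McLennan and Berg showed that its mean grows as $e^{0.2816\ldots N}$, and replica calculations predicted that a typical game also has exponentially many equilibria, with a self-averaging growth rate. We prove both predictions. We further show that the logarithm of the number of equilibria has variance of order exactly $N$, and that the typical number is exponentially smaller than the mean. The proofs follow Fyodorov's method of including Lagrange multipliers among the unknowns of the Kac--Rice formula. The main new step is a lower bound on the number of equilibria after the payoffs of one pure strategy are resampled. The existence and value of the limiting growth rate remain open.
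\end{abstract}

\section{Introduction}

A two-player game with $N$ pure strategies per player is given by two real $N\times N$ payoff matrices $A$ and $B$. A Nash equilibrium is a pair of probability vectors $\mathbf p,\mathbf q$ such that
\begin{equation}\label{nash}
(A\mathbf q)_i\le \mathbf p^TA\mathbf q,\qquad (B^T\mathbf p)_j\le \mathbf p^TB\mathbf q,\qquad i,j=1,\ldots,N .
\end{equation}
An equilibrium always exists, but its value as a prediction of play depends on how many others there are. A generic zero-sum game has exactly one, whereas specially constructed nondegenerate games have more than $2.41^N$ for large $N$ \cite{vS99}. A natural way to decide which behaviour is usual is to draw the payoffs at random.

The early work on random games concerned pure equilibria \cite{GGN}, whose mean number is one. Mixed equilibria were counted by McLennan \cite{McL}, who found an exact formula for the mean of the total number $\Nt$ of equilibria when the payoffs are independent Gaussians. From it McLennan and Berg \cite{MB} obtained
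\begin{equation}\label{mean}
\E\{\Nt\}=e^{\Sigma_*N+O(\ln N)},\qquad \Sigma_*\approx0.281644 .
\end{equation}
An annealed calculation in the language of statistical mechanics had appeared earlier in \cite{BW}.

Formula (\ref{mean}) does not show that most games have many equilibria, since an exponentially small fraction of games could account for the whole mean. The typical game was studied by Berg \cite{Berg} with the non-rigorous replica method. In that approach $N^{-1}\ln\Nt$ is assumed to be self-averaging, and its value comes out positive. To our knowledge neither property has been proved. The closest rigorous result is due to B\'ar\'any, Vempala and Vetta \cite{BVV}. They showed that with probability $1-O(1/\ln N)$ there is an equilibrium in which each player mixes two strategies. However, the mean number of equilibria with supports of bounded size is only a power of $\ln N$. Recent work has addressed other questions, such as algorithms for random win-lose games \cite{CLVZ} and the value of random zero-sum games \cite{CM}.

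For the pure spherical spin glass, Subag \cite{Subag} passed from the mean number of stationary points to the typical number by showing that the second moment matches the square of the first. This cannot be done for $\Nt$, because we shall see that its mean is not typical even on the exponential scale. Standard concentration inequalities do not apply either. Changing the payoffs of one pure strategy can make it dominant, and so reduce $\Nt$ to one.

Our starting point is the method which Fyodorov \cite{Fyo} introduced to count equilibria of non-gradient random flows on a sphere. He treats the Lagrange multiplier as one more unknown in the Kac--Rice formula. The resulting bordered Jacobian reduces to the determinant of a Gaussian matrix, and the count can be restricted to any window of multipliers. To bring (\ref{nash}) to this form, let $I,J$ be the supports of $\mathbf p,\mathbf q$, and pass to the unit vectors $\x=\mathbf p/|\mathbf p|$ and $\y=\mathbf q/|\mathbf q|$. The equilibrium conditions become
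\begin{align}
(A\y)_i&=\lambda\ \ (i\in I), & (A\y)_i&\le\lambda\ \ (i\notin I), & |\y|&=1,\label{sysA}\\
(B^T\x)_j&=\mu\ \ (j\in J), & (B^T\x)_j&\le\mu\ \ (j\notin J), & |\x|&=1.\label{sysB}
\end{align}
The rescaled payoffs $\lambda,\mu$ are the Lagrange multipliers of the two best-response problems. When they are kept as unknowns, each row of $A$ and each column of $B$ enters only one condition. Deleting that condition leaves a polygonal curve, and restoring it cuts the curve with an independent random hyperplane. We control the fluctuations of $\Nt$ by a Kac--Rice analysis of this cut.

\section{Model definition and main results}

The $2N^2$ entries of $A$ and $B$ are independent standard Gaussians, which gives the model of \cite{McL,MB}. With probability one the game is nondegenerate, see \cite{vS02}. Every equilibrium then has $|I|=|J|$, satisfies the inequalities in (\ref{sysA})--(\ref{sysB}) strictly, and is determined by the pair $(I,J)$. In particular $1\le\Nt\le4^N$. We write $\mathcal N_d$ for the number of equilibria with $|I|=|J|=d$. An event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-p})$ for every fixed $p$.

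The typical game is described by the following theorem.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that, as $N\to\infty$:
\begin{enumerate}
\item[(i)] $\Nt\ge e^{cN}$ with overwhelming probability;
\item[(ii)] $\Nt\le e^{(\Sigma_*-c)N}$ with overwhelming probability;
\item[(iii)] $cN\le\Var\{\ln\Nt\}\le CN$, and $\|\ln\Nt-\E\ln\Nt\|_{L^p}=O(\sqrt N)$ for every $p<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (iii) and the Borel--Cantelli lemma, $N^{-1}(\ln\Nt-\E\ln\Nt)\to0$ almost surely. This is the self-averaging property. The proof of (ii) also identifies the rare games which dominate the mean: the row sums of their matrix $A$ are unusually close to one another.
\end{remark}

Part (i) follows from a sharper statement about equilibria which use a small positive fraction of the strategies.

\begin{proposition}\label{small}
For every $\epsilon>0$ there is $\alpha_0>0$ such that, for any fixed $0<\alpha<\alpha_0$ and $d=\lfloor\alpha N\rfloor$, with overwhelming probability
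\begin{equation}\label{smalleq}
(1-\epsilon)\,\pi\ln\frac1\alpha\ \le\ \mathcal N_d^{\,1/d}\ \le\ (1+\epsilon)\,\pi\ln\frac1\alpha .
\end{equation}
\end{proposition}

Exponential abundance carries over to any fixed number of players.

\begin{proposition}\label{many}
There is $c>0$ such that for every fixed $n\ge2$, an $n$-player game with $N$ pure strategies per player and independent standard Gaussian payoffs has at least $e^{cN}$ Nash equilibria with probability tending to one.
\end{proposition}

Apart from (ii), these results rest on a concentration inequality for the number of equilibria in a window. Put $\e=N^{-1/2}(1,\ldots,1)^T$. To a nonnegative unit vector $\y$ and a multiplier $\lambda$ we assign the coordinates
\begin{equation}\label{coord}
\w=\frac{\y}{\y\cdot\e}-\e\in\e^\perp,\qquad v=\frac{\lambda}{\y\cdot\e},
\end{equation}
and we do the same for $(\x,\mu)$. Since projection onto a ball does not increase distances,
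\begin{equation}\label{lip}
|\y-\y'|\le\max(\y\cdot\e,\ \y'\cdot\e)\,|\w-\w'| .
\end{equation}

\begin{theorem}\label{conc}
Fix $R\ge3$, $0<\delta\le R$ and $a>0$, and put $K=R/\delta$ and $V=(K\ln R)^4$. For each $N$ let $\mathcal W$ be a Borel set of pairs $(\y,\lambda)$ on which $|\w|\le R$ and $|v|\le R$. Let $X$ be the number of equilibria for which both $(\y,\lambda)$ and $(\x,\mu)$ belong to $\mathcal W$. Let $Y$ be the largest number of these equilibria whose coordinates $\w$, for one of the two players, lie in a common ball of radius $\delta$. Suppose that
\begin{equation}\label{hyp}
\E\{Y^2\}\le e^{-2aN}T^2
\end{equation}
for some $T=T_N\in[1,4^N]$, and put $Z=\ln\max(X,T)$. Then $\|Z-\E Z\|_{L^p}=O(\sqrt N)$ for every $p<\infty$. Moreover, for $N$ large and $0\le u\le N$,
\begin{equation}\label{tail}
\Pb\{Z\ge\E Z+u+1\}\le\exp\Big(-\frac{u^2}{CVN}\Big)+4N^2e^{-aN},
\end{equation}
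where $C$ is an absolute constant.
\end{theorem}

\subsection{Discussion and open problems}

Condition (\ref{hyp}) says that no small ball holds more than an exponentially small fraction of $T$ equilibria. Theorem \ref{conc} shows that above this level the count self-averages.

The outline of its proof comes from the theory of the perceptron \cite{Tal,NS}: one truncates the logarithm, estimates the effect of one constraint, and sums martingale differences. There a new constraint selects a fraction of an existing set of solutions. Here a new equation replaces the solutions by different ones, and the estimate this requires, Lemma \ref{cut}, appears to be new. The second moment over pairs of supports was used for bounded supports in \cite{BVV}. The idea of compensating for an exponentially large second moment ratio by concentration is due to Frieze \cite{Frieze}.

We do not prove that $N^{-1}\E\ln\Nt$ converges, and we do not confirm the value proposed in \cite{Berg}. Theorem \ref{main} places all limit points strictly between $0$ and $\Sigma_*$, with a constant $c$ which is small and which we have not computed. It would also be interesting to treat correlated matrices $A,B$ as in \cite{BW,Berg}, and to describe how the set of equilibria becomes trivial near the zero-sum case $B=-A$.

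\section{Kac--Rice formula with payoffs as multipliers: proof of Theorem \ref{main}(ii)}

We use the Kac--Rice formula in the following form \cite[Chapter 6]{AW}. Let $F$ be a smooth Gaussian map from a $k$-dimensional Riemannian manifold to $\R^k$, built from finitely many Gaussian variables. Suppose that $F(u)$ has a density $p_u$ for each $u$, and that almost surely all zeros of $F$ are nondegenerate. Then
\begin{equation}\label{KR}
\E\sum_{F(u)=0}W(u)=\int p_u(0)\,\E\big\{W(u)\,|\det F'(u)|\ \big|\ F(u)=0\big\}\,du .
\end{equation}
By a monotone class argument, the weight $W\ge0$ may be any Borel function of $u$ and of the underlying variables.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\bar\Phi=1-\Phi$. Let $S_+^J$ be the set of nonnegative unit vectors with support $J$. For $|I|=|J|=d$, let $\mathcal A_{IJ}$ be the event that (\ref{sysA}) has a solution with $\y\in S^J_+$. Almost surely there is at most one such solution. The pair $(I,J)$ carries an equilibrium exactly when $\mathcal A_{IJ}$ and the corresponding event for $B$ both occur. These two events are independent and have the same probability, so
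\begin{equation}\label{square}
\E\{\mathcal N_d\}=f_d^2,\qquad f_d=\binom Nd\Pb(\mathcal A_{IJ}).
\end{equation}

For $\lambda\in\R$ define a law $\Pb_{d,\lambda}$ of $(\y,A)$ from three independent ingredients:
\begin{itemize}
\item a vector $\y$, uniform on $S_+^J$;
\item a vector $\h$ with $h_i=\lambda$ for $i\in I$, whose other entries are independent standard Gaussians conditioned to be less than $\lambda$;
\item a matrix $A'$ of independent standard Gaussians.
\end{itemize}
We then set $A=\h\y^T+A'(1-\y\y^T)$, so that $A\y=\h$.

\begin{lemma}\label{one}
For any Borel function $W\ge0$ of $(\y,\lambda,A)$,
\begin{equation}\label{onept}
\E\{W;\mathcal A_{IJ}\}=\sqrt{\frac{2d}{\pi}}\int_{-\infty}^{\infty}\Big(\tfrac12e^{-\lambda^2/2}\Big)^d\,\Phi(\lambda)^{N-d}\ \E_{d,\lambda}\{W\mathcal D\}\,d\lambda .
\end{equation}
Here $\mathcal D\ge0$ is independent of $(\y,\h)$ and satisfies $\E\mathcal D=1$ and $\E\mathcal D^2\le d$.
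\end{lemma}

For $W=1$ this recovers the two-player formula of \cite{McL,MB}.

\begin{proof}
Apply (\ref{KR}) to the map $(\y,\lambda)\mapsto A_{IJ}\y-\lambda\mathbf 1$ on $S_+^J\times\R$, where $\mathbf 1=(1,\ldots,1)^T\in\R^I$. Its density at zero is $\varphi(\lambda)^d$, and the inequalities in (\ref{sysA}) have probability $\Phi(\lambda)^{N-d}$. The Jacobian is the restriction of $A_{IJ}$ to $\y^\perp$, bordered by the column $-\mathbf 1$. Its determinant has modulus $\sqrt d\,|\det G|$, where $G$ is the matrix of $A_{IJ}$ between $\R^J\cap\y^\perp$ and $\R^I\cap\mathbf 1^\perp$.

The matrix $G$ is a $(d-1)\times(d-1)$ matrix of independent standard Gaussians, independent of $A\y$. Hence
\begin{equation}\label{det}
\E|\det G|=\frac{2^{(d-1)/2}\,\Gamma(d/2)}{\sqrt\pi},\qquad \E\{(\det G)^2\}=(d-1)! .
\end{equation}
Put $\mathcal D=|\det G|/\E|\det G|$. Multiplying by the volume $2^{1-d}\pi^{d/2}/\Gamma(d/2)$ of $S_+^J$ gives (\ref{onept}). For $d\ge4$ the duplication formula gives
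\begin{equation}\label{det2}
(\E|\det G|)^2\ge(d-2)! ,
\end{equation}
and so $\E\mathcal D^2\le d$. For $d\le3$ this bound is read off from (\ref{det}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $z(\lambda)=\Phi(\lambda)+\frac12e^{-\lambda^2/2}$ and $\theta(\lambda)=e^{-\lambda^2/2}/(2z(\lambda))$. For $d\ge1$,
\[
m_d(\lambda):=\binom Nd\Big(\tfrac12e^{-\lambda^2/2}\Big)^d\Phi(\lambda)^{N-d}
=z(\lambda)^N\,\Pb\{\mathrm{Bin}(N,\theta(\lambda))=d\}\le Nz(\lambda)^{N-1}e^{-\lambda^2/2}.
\]
The function $z$ increases up to $\lambda_*=\sqrt{2/\pi}$ and decreases afterwards. Write $z_*=z(\lambda_*)$ and $\alpha_*=\theta(\lambda_*)=0.3159\ldots$. Then $\Sigma_*=2\ln z_*$ and $f_d\le N^Cz_*^N$. Moreover, let $\mathcal U$ be any fixed neighbourhood of $(\alpha_*,\lambda_*)$. By Hoeffding's inequality, the integral of $m_d$ over those $\lambda$ with $(d/N,\lambda)\notin\mathcal U$ is exponentially smaller than $z_*^N$.

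Consider the event $\mathcal E=\{|A\e|^2\ge0.97N\}$. Its complement has exponentially small probability, because $A\e$ is a standard Gaussian vector. Under $\Pb_{d,\lambda}$, on the other hand,
\[
A\e=m\h+\sqrt{1-m^2}\,\boldsymbol\zeta,\qquad m=\y\cdot\e ,
\]
where $\boldsymbol\zeta$ is a standard Gaussian vector independent of $(\y,\h)$. Put $\alpha=d/N$, and represent $\y$ as a normalized vector of absolute values of Gaussians. By Bernstein's inequality, the relations
\[
m^2\approx\frac{2\alpha}{\pi},\qquad
\frac{|\h|^2}{N}\approx\alpha\lambda^2+(1-\alpha)\Big(1-\frac{\lambda\varphi(\lambda)}{\Phi(\lambda)}\Big),\qquad
\frac{|A\e|^2}{N}\approx m^2\frac{|\h|^2}{N}+1-m^2
\]
hold to any fixed accuracy outside an exponentially unlikely event, uniformly near $(\alpha_*,\lambda_*)$.

At $(\alpha_*,\lambda_*)$ we have $\alpha_*\lambda_*=(1-\alpha_*)\varphi(\lambda_*)/\Phi(\lambda_*)$. The second expression therefore equals $1-\alpha_*$, and the third equals $1-2\alpha_*^2/\pi<0.94$. So $\Pb_{d,\lambda}(\mathcal E)$ is exponentially small, uniformly on a small enough $\mathcal U$. Lemma \ref{one} and the Cauchy--Schwarz inequality now give
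\[
\E\{\Nt;\mathcal E\}\le N^Cz_*^N\max_d\int m_d(\lambda)\,\Pb_{d,\lambda}(\mathcal E)^{1/2}\,d\lambda\le e^{(\Sigma_*-2c)N}
\]
for some $c>0$. Markov's inequality finishes the proof.
\end{proof}

\section{Resampling one pure strategy: proof of Theorem \ref{conc}}

In this section $C$ denotes absolute constants, and $N$ is large in terms of $R,\delta,a$.

Let $\mathcal C$ be a finite union of Borel subsets of straight lines in $\e^\perp\times\R$. Points on different lines of the family are regarded as different. We assume that $\mathcal C$ has total length $M>0$ and lies in $\{|\w|\le R,\ |v|\le2R\}$. For $\xi=(\w,v)\in\mathcal C$ let $(\dot\w,\dot v)$ be the unit direction vector of its line.

Let $\g$ be a standard Gaussian vector in $\e^\perp$, and let $t$ be an independent standard Gaussian variable. Put
\[
\ell(\xi)=v-\g\cdot\w,\qquad \dot\ell(\xi)=\dot v-\g\cdot\dot\w .
\]
For $s\in\R$ let $X_{\mathcal C}(s)$ be the number of $\xi\in\mathcal C$ with $\ell(\xi)=s$. Let $Y_{\mathcal C}(s)$ be the largest number of such points whose coordinates $\w$ lie in one ball of radius $\delta$.

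\begin{lemma}\label{cut}
Suppose that $\E\{Y_{\mathcal C}(t)^2\}\le e^{-aN}M^2$. Then for $1\le r\le N^{1/4}$,
\begin{equation}\label{cuteq}
\Pb\Big\{X_{\mathcal C}(t)<M\exp\big(-CK^2(r+\ln R)^2\big)\Big\}\le Ce^{-r}.
\end{equation}
\end{lemma}

We shall show that a weighted version of $X_{\mathcal C}(s)$ is very close to an analytic function of $s$. Such a function is rarely small, by the following estimate of Cartan \cite[Lecture 11]{Levin}. If $f$ is analytic in $|z|\le2e\varrho$, $|f(0)|=1$ and $0<\eta<1$, then
\begin{equation}\label{cartan}
\ln|f(z)|\ge-\ln(C/\eta)\,\ln\max_{|z'|\le2e\varrho}|f(z')|
\end{equation}
for all $|z|\le\varrho$ outside a family of discs whose radii sum to at most $\eta\varrho$.

\begin{proof}
Put $H=4R\sqrt r$ and
\[
\rho(s)=\sum_{\ell(\xi)=s}\frac{1-\cos\dot\ell(\xi)}{|\dot\ell(\xi)|}.
\]
Each term lies in $[0,1]$, so $0\le\rho\le X_{\mathcal C}$.

\medskip
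\emph{Step 1: the mass of $\rho$.} Changing variables along each line gives
\[
\int_{-H}^H\rho(s)\,ds=\int_{\mathcal C}(1-\cos\dot\ell)\,\mathbf 1\{|\ell|\le H\}\,d\xi .
\]
For fixed $\xi$ we have $\Pb\{|\ell|>H\}\le e^{-2r}$. We also have $\Pb\{1-\cos\dot\ell<e^{-2r}\}\le Ce^{-r}$. Indeed, this event requires $\dot\ell$ to be within $Ce^{-r}$ of $2\pi\mathbb Z$. The variable $\dot\ell$ is Gaussian with mean $\dot v$ and variance $1-\dot v^2$, so either its variance is at least $1/4$ or its mean is at distance at least $0.8$ from $2\pi\mathbb Z$. Markov's inequality, applied to the length of the set of exceptional $\xi$, shows that with probability at least $1-Ce^{-r}$,
\begin{equation}\label{mass}
\frac1{2H}\int_{-H}^H\rho(s)\,ds\ge\frac{Me^{-2r}}{4H}.
\end{equation}

\medskip
\emph{Step 2: the two-point function.} Call a pair $\xi,\xi'$ \emph{near} if $\w'$ is within $\delta/2$ of the segment $[-\w,\w]$, or if $\w$ is within $\delta/2$ of $[-\w',\w']$. Otherwise call it \emph{far}. Split the double sum accordingly:
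\[
\E\{\rho(s)\rho(s')\}=F_{near}(s,s')+F_{far}(s,s').
\]
The $\delta/2$-neighbourhood of $[-\w,\w]$ is covered by $4K$ balls of radius $\delta$. Hence
\begin{equation}\label{near}
0\le F_{near}(s,s')\le4K\,\E\{\rho(s)Y_{\mathcal C}(s')+Y_{\mathcal C}(s)\rho(s')\}.
\end{equation}

For a far pair, $|\omega\w+\omega'\w'|\ge\frac\delta2\max(|\omega|,|\omega'|)$ for all real $\omega,\omega'$. In particular $(\ell(\xi),\ell(\xi'))$ has a density, and (\ref{KR}) gives
\[
F_{far}(s,s')=\iint_{far}\kappa_{\xi\xi'}(s,s')\,d\xi\,d\xi' .
\]
Here $\kappa_{\xi\xi'}$ is the density of $(\ell(\xi),\ell(\xi'))$ under the Gaussian measure weighted by $(1-\cos\dot\ell(\xi))(1-\cos\dot\ell(\xi'))$.

This weight is a linear combination of the functions $\exp(ij\dot\ell(\xi)+ij'\dot\ell(\xi'))$ with $j,j'\in\{0,\pm1\}$. The moduli of the coefficients sum to $4$. The Fourier transform of $\kappa_{\xi\xi'}$ is therefore bounded in modulus by
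\[
4\exp\Big(-\tfrac12\big(\tfrac\delta2\max(|\omega|,|\omega'|)-2\big)_+^2\Big)\le4e^2\exp\Big(-\frac{\delta^2(\omega^2+\omega'^2)}{32}\Big).
\]
The $k$-th absolute moment of a standard Gaussian is at most $\sqrt{k!}$, and $1/\delta\le K$. So Fourier inversion gives, for all $k\ge0$,
\begin{equation}\label{far}
|\partial_{s'}^kF_{far}(s,s')|\le CK^2M^2(4/\delta)^k\sqrt{k!}\, .
\end{equation}

\medskip
\emph{Step 3: approximation by polynomials.} Let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure on $[-H,H]$. The orthonormal polynomials for this measure are $L_j(s)=\sqrt{2j+1}\,P_j(s/H)$, where $P_j$ are the Legendre polynomials. The projection $\Pi_k$ onto polynomials of degree less than $k$ has kernel $\Pi_k(s,s')=\sum_{j<k}L_j(s)L_j(s')$, which is bounded in modulus by $k^2$. We have $\E\|\rho-\Pi_k\rho\|^2=\mathcal L_kF_{far}+\mathcal L_kF_{near}$, where
\[
\mathcal L_kF=\int_{-H}^HF(s,s)\frac{ds}{2H}-\int_{-H}^H\!\int_{-H}^H\Pi_k(s,s')F(s,s')\frac{ds\,ds'}{(2H)^2}.
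\]

The functional $\mathcal L_k$ has norm at most $1+k^2$ with respect to the supremum norm. It vanishes on functions which are polynomials of degree less than $k$ in $s'$. Taylor's formula and (\ref{far}) bound the far term, and (\ref{near}) bounds the near term:
\[
|\mathcal L_kF_{far}|\le CK^2M^2\frac{(8H/\delta)^k}{\sqrt{k!}},\qquad
|\mathcal L_kF_{near}|\le8K(1+k^2)\big(\E\|\rho\|^2\ \E\|Y_{\mathcal C}\|^2\big)^{1/2}.
\]
Since $H\le4RN^{1/8}$, the hypothesis of the lemma gives
\[
\E\|Y_{\mathcal C}\|^2\le\frac{e^{-aN}M^2}{2H\varphi(H)}\le e^{-aN/2}M^2 .
\]
The quantity $\E\|\rho\|^2$ is finite, because $\rho$ is at most the number of lines. The case $k=0$ of these bounds thus yields $\E\|\rho\|^2\le CK^2M^2$. Consequently
\begin{equation}\label{approx}
\E\|\rho-\Pi_k\rho\|^2\le CK^2M^2\Big[\frac{(8H/\delta)^k}{\sqrt{k!}}+(1+k^2)e^{-aN/4}\Big].
\end{equation}

\medskip
\emph{Step 4: Cartan's estimate.} Let $D=\lceil N^{3/4}\rceil$ and $Q=\Pi_D\rho$. By (\ref{approx}),
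\[
\E\{(\rho(t)-Q(t))^2;\ |t|\le H\}\le M^2e^{-2D}.
\]
So with probability at least $1-Ce^{-r}$,
\begin{equation}\label{close}
|t|\le H,\qquad |\rho(t)-Q(t)|\le Me^{-D/2}.
\end{equation}

The coefficient of $L_k$ in $Q$ has modulus at most $\|\rho-\Pi_k\rho\|$. Laplace's integral for $P_k$ gives $|L_k(z)|\le50^k$ for complex $|z|\le12H$. We also have $\sum_kx^k/k!^{1/4}\le2e^{4x^4}$ for $x\ge0$, and $50^De^{-aN/8}$ is exponentially small. Therefore (\ref{approx}) implies
\[
\E\max_{|z|\le12H}|Q(z)|\le Me^{CH^2/\delta^2}.
\]
As $H^2/\delta^2=16K^2r$, with probability at least $1-e^{-r}$ we obtain
\begin{equation}\label{growth}
\max_{|z|\le12H}|Q(z)|\le Me^{CK^2r}.
\end{equation}

Fix $\g$ for which (\ref{mass}) and (\ref{growth}) hold. The functions $Q$ and $\rho$ have the same average over $[-H,H]$, so $Q(s_0)\ge Me^{-2r}/(4H)$ for some $s_0$ in this interval. Apply (\ref{cartan}) to $Q(s_0+z)/Q(s_0)$ with $\varrho=2H$ and $\eta=e^{-r}/(2H)$. This is allowed since $(4e+1)H\le12H$. We find
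\[
|Q(s)|\ge M\exp\big(-CK^2(r+\ln R)^2\big)
\]
for all $s\in[-H,H]$ outside a set of length at most $2e^{-r}$. The variable $t$ is independent of $\g$ and has density less than one, so it avoids this set with probability at least $1-2e^{-r}$. Since $r^2\le\sqrt N=o(D)$, the error in (\ref{close}) is negligible against this lower bound. This proves (\ref{cuteq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
The rows of $A$ and the columns of $B$ form $2N$ independent blocks, which we index by $i$. Let $\E_i$ denote the expectation over block $i$ alone. Suppose that this block is row $i$ of $A$; the columns of $B$ are treated in the same way. Write the row as $\g+t\e$. In the coordinates (\ref{coord}), condition $i$ of (\ref{sysA}) reads $\ell(\xi)=t$ if $i\in I$, and $\ell(\xi)>t$ if $i\notin I$.

Fix all the other blocks. We build a curve $\mathcal C_i$ from the pairs $(I,J)$ for which (\ref{sysB}) has a solution $(\x,\mu)\in\mathcal W$ with $\x\in S_+^I$.
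\begin{itemize}
\item Suppose $i\in I$. The remaining equations of (\ref{sysA}), with $\e+\w$ supported in $J$, almost surely define a line in the coordinates $(\w,v)$. We include the part of this line on which $\y\in S_+^J$, the inequalities of (\ref{sysA}) hold, and $(\y,\lambda)\in\mathcal W$.
\item Suppose $i\notin I$. The equations determine a point $(\w_0,v_0)$. If it meets all requirements other than condition $i$, we include the unit segment $\{\w_0\}\times(v_0-1,v_0)$.
\end{itemize}
Distinct points of $\mathcal C_i$ with $\ell=t$ give distinct equilibria counted by $X$, with the same coordinates $\w$. Hence $X\ge X_{\mathcal C_i}(t)$ and $Y\ge Y_{\mathcal C_i}(t)$.

Let $M_i$ be the length of $\mathcal C_i$. A piece of the first kind contributes $\int\E\{|\dot\ell|\varphi(\ell)\}\,d\xi$ to $\E_iX$. This is at most its length, since $\E\dot\ell^2=1$. A pair of the second kind contributes at most one. Thus
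\begin{equation}\label{upper}
\E_iX\le M_i .
\end{equation}

Define
\[
Z_i=\ln\max(M_i,T),\qquad \mathcal G_i=\{\E_iY^2\le e^{-aN}T^2\},\qquad U_i=(Z-Z_i)\mathbf 1_{\mathcal G_i}.
\]
Neither $Z_i$ nor $\mathcal G_i$ depends on block $i$. Both $Z$ and $Z_i$ lie in $[0,2N]$, and $\Pb(\mathcal G_i^c)\le e^{-aN}$ by (\ref{hyp}).

By (\ref{upper}), $\E_ie^{U_i}\le2$. If $M_i\le T$, then $U_i\ge0$. If $M_i>T$ and $\mathcal G_i$ holds, then $U_i\ge\ln(X/M_i)$ and Lemma \ref{cut} applies. Beyond the range $r\le N^{1/4}$ of that lemma we use $U_i\ge-2N$. Integrating the tails gives, for every fixed $p$ and large $N$,
\begin{equation}\label{mom}
\E_i|U_i|^p\le C_pV^{p/2}\qquad\text{almost surely}.
\end{equation}
For $0\le\vartheta\le1/2$ and all real $x$ we have $e^{\vartheta x}\le1+\vartheta x+C\vartheta^2(x^2+e^x)$. Therefore
\begin{equation}\label{mgf}
\E_i\exp\big(\vartheta(U_i-\E_iU_i)\big)\le e^{C\vartheta^2V}.
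\end{equation}

Let $\mathcal F_i$ be generated by the first $i$ blocks. Then
\[
Z-\E Z=\sum_{i=1}^{2N}\E\{U_i-\E_iU_i\mid\mathcal F_i\}+\sum_{i=1}^{2N}\E\{(Z-\E_iZ)\mathbf 1_{\mathcal G_i^c}\mid\mathcal F_i\}.
\]
The second sum has $L^p$ norm at most $4N^2e^{-aN/p}$. In particular it exceeds one with probability at most $4N^2e^{-aN}$. The first is a sum of martingale differences. By (\ref{mom}) and Burkholder's inequality its $L^p$ norm is $O(\sqrt N)$. By (\ref{mgf}) and Jensen's inequality its moment generating function at $\vartheta$ is at most $e^{2C\vartheta^2VN}$. Optimizing over $\vartheta$ gives (\ref{tail}).
\end{proof}

\section{Asymptotic analysis for small supports: proof of Propositions \ref{small} and \ref{many}}

Fix $b\ge4$. We take $\alpha$ small in terms of $b$, and then $N$ large. Put $d=\lfloor\alpha N\rfloor$ and $\Lambda=\ln(1/\alpha)$, and define $\lambda_0$ by $\bar\Phi(\lambda_0)=\alpha$. The standard Gaussian tail bounds give
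\begin{equation}\label{mills}
\alpha\lambda_0\le\varphi(\lambda_0)\le2\alpha\lambda_0,\qquad \lambda_0^2\le2\Lambda,\qquad \lambda_0^2/(2\Lambda)\to1\ \ (\alpha\to0).
\end{equation}

Let $\mathcal W$ consist of the pairs $(\y,\lambda)$ such that $\lambda_0\le\lambda\le\lambda_0+1/N$ and $\y$ has exactly $d$ nonzero entries, all of them in $[N^{-2},b/\sqrt d]$. Let $X$ count the equilibria in this window, as in Theorem \ref{conc}.

The fraction $\nu$ of $S_+^J$ allowed by the window satisfies
\[
\nu\ge\tfrac12\big(1-2\bar\Phi(b/2)\big)^d\ge2^{-d}.
\]
To see this, condition $d$ independent Gaussians to have moduli at most $b/2$. The normalized vector of their moduli is then allowed with probability tending to one.

Let $P$ be the probability that $\mathcal A_{IJ}$ occurs with its solution in $\mathcal W$. We have $\binom Nd\alpha^d(1-\alpha)^{N-d}\ge N^{-C}$, so Lemma \ref{one} and (\ref{mills}) give
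\begin{equation}\label{first}
\E X=f^2,\qquad f=\binom NdP\ge N^{-C}\,\nu\,\big(\sqrt{\pi/2}\,\lambda_0\big)^d .
\end{equation}
Let $\mathcal P$ be the number of ordered pairs of equilibria counted by $X$, equal pairs included, for which $\x\cdot\x'\ge1/2$ or $\y\cdot\y'\ge1/2$.

\begin{lemma}\label{second}
We have $\E\{X^2\}\le N^Ce^{\alpha^{5/2}N}(\E X)^2$ and $\E\mathcal P\le e^{-6d}(\E X)^2$.
\end{lemma}

\begin{proof}
The event that $A$ or $B$ has operator norm above $N$ has probability at most $e^{-N^2/4}$. Since $X\le4^N$, we may discard it.

Take two pairs of supports with $|I\cap I'|=k$ and $|J\cap J'|=l$. Let $P^2\chi(k,l)$ be the probability that $\|A\|\le N$ and that $\mathcal A_{IJ}$ and $\mathcal A_{I'J'}$ both occur with solutions in $\mathcal W$. The contribution of all such pairs to $\E\{X^2\}/(\E X)^2$ is
\begin{equation}\label{term}
p_k\,\chi(k,l)\ p_l\,\chi(l,k),\qquad p_k=\binom dk\binom{N-d}{d-k}\Big/\binom Nd\le\binom dk\alpha^k .
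\end{equation}

\medskip
\emph{The two-point formula.} Let $(I,J)\ne(I',J')$. The two solutions then have $\y\ne\y'$, so $q=\y\cdot\y'$ lies in $[0,1)$. We apply (\ref{KR}) in the unknowns $(\y,\lambda,\y',\lambda')$.

Condition on $A\y$ and $A\y'$. Choose an orthonormal basis of $\R^J\cap\y^\perp$ in which all vectors but the first are orthogonal to $\y'$. The last $d-2$ columns of $G$ are then standard Gaussian, and independent of the first column and of the conditioning. The first column has norm at most $N$ when $\|A\|\le N$. So the conditional expectation of $(\det G)^2\mathbf 1\{\|A\|\le N\}$ is at most $N^2(d-2)!$. The same holds for the second solution. The Cauchy--Schwarz inequality and (\ref{det2}) give
\begin{equation}\label{twopt}
\chi(k,l)\le N^2\,\big\langle r_2^{\,k}\,r_1^{\,d-k}\,r_0^{\,N-2d+k}\big\rangle .
\end{equation}

The brackets denote an average over independent $\y,\y',\lambda,\lambda'$. The vectors are uniform on the allowed parts of $S_+^J$ and $S_+^{J'}$. The multipliers have density proportional to $\varphi^d\Phi^{N-d}$ on $[\lambda_0,\lambda_0+1/N]$, and this density is at most $CN$. The factors $r_2,r_1,r_0$ come from the rows in both, one or neither of $I,I'$. If $\varphi_q$ and $\Phi_q$ are the bivariate Gaussian density and distribution function with correlation $q$, they are
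\begin{align*}
r_2&=\frac{\varphi_q(\lambda,\lambda')}{\varphi(\lambda)\varphi(\lambda')}=\frac1{\sqrt{1-q^2}}\exp\Big(\frac{q\lambda\lambda'}{1+q}-\frac{q^2(\lambda-\lambda')^2}{2(1-q^2)}\Big),\\
r_1&=\frac{1}{\Phi(\lambda)\Phi(\lambda')}\,\Phi\Big(\frac{\lambda'-q\lambda}{\sqrt{1-q^2}}\Big)\Phi\Big(\frac{\lambda-q\lambda'}{\sqrt{1-q^2}}\Big),
\qquad r_0=\frac{\Phi_q(\lambda,\lambda')}{\Phi(\lambda)\Phi(\lambda')}.
\end{align*}

\medskip
\emph{A bound for all overlaps.} We have $r_1^{d-k}r_0^{N-2d+k}\le(1-\alpha)^{-N}\le e^{2d}$. For $k\ge1$, the average of $r_2^k$ over $\lambda'$ is at most
\[
CNe^{k\lambda_0^2/2}(1-q^2)^{-(k-1)/2}.
\]
For $q\ge1/2$ this follows by integrating the Gaussian factor in $\lambda-\lambda'$, and for $q<1/2$ it is immediate. If $k=d$, then $J\ne J'$, and the window forces $1-q^2\ge N^{-4}$. So for every $k$ this average is at most $N^Ce^{k\lambda_0^2/2}(1-q^2)^{-(d-2)/2}$.

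Given $\y$, we have $q\le\mathbf u\cdot\y'$ for a fixed unit vector $\mathbf u\in\R^{J'}$. For $\y'$ uniform on the whole sphere of $\R^{J'}$, the density of $\mathbf u\cdot\y'$ at $x$ is at most $\sqrt d\,(1-x^2)^{(d-3)/2}$. The law of $\y'$ in (\ref{twopt}) has density at most $2^d/\nu\le4^d$ with respect to the uniform law. Hence $\langle(1-q^2)^{-(d-2)/2}\rangle\le4^d\pi\sqrt d$.

Finally, $p_k\le2^d\alpha^k$ and $\alpha e^{\lambda_0^2/2}\le1/\lambda_0$. Altogether,
\begin{equation}\label{crude}
p_k\,\chi(k,l)\le N^C\,60^d\,\lambda_0^{-k}.
\end{equation}
This also holds for $k=l=d$, where the left side is at most $1/f$.

Put $\sigma_0=1/(100b^2)$. By (\ref{crude}), the terms (\ref{term}) with $\max(k,l)>\sigma_0d$ sum to at most
\[
N^C\,3600^d\,\lambda_0^{-\sigma_0d}\le e^{-7d}.
\]
In the window, $\y\cdot\y'\le b^2l/d$ and $\x\cdot\x'\le b^2k/d$. These terms therefore include all the pairs counted by $\mathcal P$, which proves the second claim.

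\medskip
\emph{Small overlaps.} Let $k,l\le\sigma_0d$, so that $q\le b^2l/d\le1/100$. Then $\ln r_2\le3\Lambda q$. Also $r_1\le1+C/N$, because $|\lambda-\lambda'|\le1/N$. The identity $\partial_q\Phi_q=\varphi_q$ and (\ref{mills}) give
\[
r_0\le1+2q\,\varphi(\lambda_0)^2e^{3\Lambda q}\le1+8q\lambda_0^2\,\alpha^{1.97}.
\]
Inserting these bounds in (\ref{twopt}), we get
\[
\ln\chi(k,l)\le3b^2\Lambda\,\frac{kl}{d}+\alpha^{0.9}\,l+C\ln N .
\]

By symmetry assume $l\le k$, and write $k=\sigma d$. The logarithm of the term (\ref{term}) is at most
\[
\ln p_k+d\,\big(6b^2\Lambda\sigma^2+2\alpha^{0.9}\sigma\big)+C\ln N .
\]
If $\sigma\ge\alpha^{0.8}$, then $\ln p_k\le k\ln(e\alpha/\sigma)\le k(1-0.2\Lambda)$, while $6b^2\sigma\le0.06$. The whole expression is then at most $C\ln N$. If $\sigma<\alpha^{0.8}$, we use $p_k\le1$, and the expression is at most $\alpha^{3/2}d+C\ln N$. Summing over $k$ and $l$ proves the first claim.
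\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
In the window, $b^{-1}\sqrt{d/N}\le\y\cdot\e\le\sqrt\alpha$. We may therefore take
\[
R=2b\lambda_0\alpha^{-1/2},\qquad \delta=\tfrac12\alpha^{-1/2},\qquad a=\alpha,\qquad T=e^{-d}\,\E X
\]
in Theorem \ref{conc}. With this choice $K=4b\lambda_0$ and $V\le Cb^4\Lambda^6$. By (\ref{lip}), two strategies whose coordinates $\w$ lie in one ball of radius $\delta$ have inner product at least $1/2$. Hence $Y^2\le\mathcal P$, and (\ref{hyp}) follows from Lemma \ref{second}.

The Paley--Zygmund inequality and Lemma \ref{second} give
\[
\Pb\{X\ge\E X/2\}\ge N^{-C}e^{-\alpha^{5/2}N}.
\]
For $u=\alpha^{6/5}N$ the right side of (\ref{tail}) is smaller than this, because $\alpha^{12/5}/(CV)\ge2\alpha^{5/2}$ for small $\alpha$. It follows that $\E Z\ge\ln(\E X/2)-u-1$.

The moment bounds of Theorem \ref{conc} now show that $Z\ge\ln\E X-2\alpha^{6/5}N$ with overwhelming probability. This level exceeds $\ln T$, so on the same event
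\begin{equation}\label{typical}
\mathcal N_d\ge X\ge e^{-2\alpha^{6/5}N}\,\E X .
\end{equation}
Choose $b$ with $(1-2\bar\Phi(b/2))^2\ge1-\epsilon/2$. For small $\alpha$, the lower bound in (\ref{smalleq}) follows from (\ref{typical}), (\ref{first}) and (\ref{mills}).

For the upper bound we estimate $f_d$ from (\ref{onept}), splitting the integral at $\lambda_0+1$. Below this point $\varphi\le(\lambda_0+2)\bar\Phi$, and $\binom Nd\int\varphi\,\bar\Phi^{d-1}\Phi^{N-d}d\lambda=1/d$. Above it $\varphi\le2\alpha\lambda_0e^{-\lambda_0}$, and $\binom Nd\le(eN/d)^d$. These bounds give
\[
f_d\le N^C\big(\sqrt{\pi/2}\,(\lambda_0+2)\big)^d .
\]
We conclude by (\ref{square}) and Markov's inequality.
\end{proof}

Taking $\epsilon=1/2$ and one sufficiently small $\alpha$ proves Theorem \ref{main}(i).

\begin{proof}[Proof of Proposition \ref{many}]
Let players $3,\ldots,n$ use their first pure strategies. Players $1$ and $2$ then face a Gaussian two-player game. By (\ref{typical}) and Lemma \ref{second}, with probability tending to one this game has $X\ge e^{-d}\E X$ and $\mathcal P\le e^{-5d}(\E X)^2$. Tur\'an's theorem then gives a family of at least $X^2/\mathcal P\ge e^{3d}$ of its equilibria in which any two members satisfy $\y\cdot\y'<1/2$.

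Against a member $(\x,\y)$ of the family, the payoff of strategy $j$ of player $3$ is proportional to $\x^TC_j\y$. Here $C_1,\ldots,C_N$ are standard Gaussian matrices, independent of each other and of the family. Discard the members with $\max_{j\ge2}\x^TC_j\y>2\sqrt{\ln N}$. Each member is discarded with probability at most $1/N$, so with probability tending to one at least half remain.

Divide the remaining members into groups of size $N^5$. Within a group, the variables $\x^TC_1\y$ are standard Gaussians with correlations at most $1/2$. By Slepian's inequality, their maximum is at least $(1-o(1))\sqrt{5\ln N}>2\sqrt{\ln N}$ with probability tending to one. By Markov's inequality, with probability tending to one this happens in at least half of the groups.

So the first strategy of player $3$ is a best response for a fraction at least $1/(5N^5)$ of the family. Repeating the argument for players $4,\ldots,n$ leaves at least $e^{2d}$ equilibria of the whole game.
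\end{proof}

\section{Fluctuations of the total number: proof of Theorem \ref{main}(iii)}

Let $c\in(0,1)$ be a constant for which Theorem \ref{main}(i) holds, and put $T=e^{cN/2}$. We first find a window which contains nearly all the equilibria.

\begin{lemma}\label{window}
There are constants $R,\delta$ and a window $\mathcal W$ for which (\ref{hyp}) holds with $a=c/4$, and for which $X\le\Nt\le X+T$ with probability at least $1-e^{-3N}$.
\end{lemma}

\begin{proof}
Choose $\beta>0$ so small that $\big(\sum_{j\le4\beta N}\binom Nj\big)^2\le e^{cN/8}$. There are then at most $T$ equilibria with $d<2\beta N$. For a solution of (\ref{sysA}), call the $N$ numbers
\[
\sqrt N\,y_j\ \ (j\in J),\qquad \lambda-(A\y)_i\ \ (i\notin I)
\]
its \emph{margins}. We claim that there are constants $L\ge3$ and $\gamma\in(0,1)$ such that, with probability at least $1-e^{-3N}$, the following statements and their analogues for $B$ all hold:
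\begin{enumerate}
\item[(a)] $\|A\|\le5\sqrt N$;
\item[(b)] every equilibrium with $d\ge2\beta N$ has $|\lambda|\le L$;
\item[(c)] every such equilibrium has at most $\beta N$ margins which are $\le\gamma$.
\end{enumerate}

Statement (a) fails with probability at most $e^{-9N/2}$. By Lemma \ref{one}, a given pair of supports violates (b) with probability at most $2e^{-\beta NL^2}$.

For (c), write $y_j=|g_j|/|\g|$ with $\g$ a standard Gaussian vector in $\R^J$. The event $|\g|^2\le2N$ is independent of $\y$ and has probability at least $1/2$. It follows that under $\Pb_{d,\lambda}$ with $|\lambda|\le L$, any $k$ prescribed margins are all $\le\gamma$ with probability at most $2(2\gamma/\Phi(-L))^k$. By Lemma \ref{one}, a given pair of supports satisfies (b) and violates (c) with probability at most $2^{N+1}(2\gamma/\Phi(-L))^{\beta N}$. A union bound over $4^N$ pairs proves the claim, if we take $L$ large and then $\gamma$ small.

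Put $R=L/(\gamma\beta)$. Let $\mathcal W$ be given by the conditions $|\w|\le R$ and $|v|\le R$, together with a support of size at least $2\beta N$. By (c), every equilibrium with $d\ge2\beta N$ has $\y\cdot\e\ge\gamma\beta$, and likewise $\x\cdot\e\ge\gamma\beta$. By (b) it is therefore counted by $X$. This gives $\Nt\le X+T$.

Put $\delta=\gamma\sqrt\beta/20$. Consider two counted equilibria with $|\w-\w'|\le2\delta$ and $|\lambda-\lambda'|\le\gamma/2$. By (\ref{lip}), $|\y-\y'|\le2\delta$. Each $j\in J\setminus J'$ either has margin $\le\gamma$ or satisfies $|y_j-y_j'|>\gamma/\sqrt N$. Each $i\in I'\setminus I$ either has margin $\le\gamma$ or satisfies $|(A(\y-\y'))_i|>\gamma/2$. By (a) and (c), both sets have size at most
\[
\beta N+400\,\delta^2N/\gamma^2=2\beta N .
\]
Exchanging the two equilibria, we get $|I\triangle I'|\le4\beta N$ and $|J\triangle J'|\le4\beta N$.

Dividing $[-L,L]$ into intervals of length $\gamma/2$ now shows that $Y\le(4L/\gamma+1)e^{cN/8}$ on the event of the claim. Elsewhere $Y\le4^N$. Hence $\E\{Y^2\}=O(e^{cN/4})$, which implies (\ref{hyp}).
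\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Take the window of Lemma \ref{window} and put $Z=\ln\max(X,T)$. By part (i), $|Z-\ln\Nt|\le2e^{-cN/2}$ with overwhelming probability. Both quantities always lie in $[0,2N]$. Hence $\|Z-\ln\Nt\|_{L^p}\to0$ for every $p$, and the upper bounds in (iii) follow from Theorem \ref{conc}.

It remains to bound $\Var Z$ from below. We use the notation of the proof of Theorem \ref{conc}, and write $t_i=(A\e)_i$ for the variable $t$ of row $i$. Fix a constant $t_0>R$, and let $\mathcal E_i=\{t_i\ge t_0\}$.

Given $\mathcal E_i$, a pair of the second kind yields an equilibrium with probability at most $\bar\Phi(t_0/R-1)$. The pieces of the first kind contribute to $\E_i\{X;\mathcal E_i\}$ the amount
\[
\int\E\big\{|\dot\ell|\,\varphi(\ell)\,\mathbf 1\{\ell\ge t_0\}\big\}\,d\xi\le M_i\,\varphi(t_0)\,\bar\Phi(t_0/R-1)^{1/2}.
\]
Since $\Pb(\mathcal E_i)\ge\varphi(t_0)/(2t_0)$, we obtain
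\[
\E_i\{X\mid\mathcal E_i\}\le\varepsilon M_i,\qquad \varepsilon=3t_0\,\bar\Phi(t_0/R-1)^{1/2}.
\]
By Jensen's inequality,
\[
\E\{Z-Z_i\mid\mathcal E_i\}\le\E\ln\big(\varepsilon+Te^{-Z_i}\big).
\]
Now $X/T\to\infty$ in probability, so (\ref{upper}) shows that $M_i/T\to\infty$ in probability as well. By bounded convergence, the right side tends to $\ln\varepsilon$.

On the other hand, (\ref{mom}) gives $\E\{Z-Z_i\}\ge-C\sqrt V$, and $Z_i$ is independent of $t_i$. Therefore
\[
\E\{Z\mid\mathcal E_i\}-\E Z\le\ln\varepsilon+C\sqrt V+o(1).
\]
As $\varepsilon\to0$ when $t_0\to\infty$, we can fix $t_0$ so that the right side is at most $-1$ for large $N$. Then $\Var\E\{Z\mid t_i\}\ge\bar\Phi(t_0)$. The variables $t_1,\ldots,t_N$ are independent, so
\[
\Var Z\ge\sum_{i=1}^N\Var\E\{Z\mid t_i\}\ge N\,\bar\Phi(t_0).
\]
This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
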